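# THE MAXIMAL NUMBER OF OVALS OF REAL FORMS IN EVERY GENUS

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth, projective, geometrically irreducible real curve of genus $g>1$ that has real points. These points form $|X|\le g+1$ ovals, and $X$ is called *orientable* (or separating) if they disconnect the set of complex points. A *family of type* $(g,n,s)$ consists of $n\ge3$ such curves $X_1,\dots,X_n$, isomorphic over $\mathbb C$ and pairwise non-isomorphic over $\mathbb R$, of which at least $s$ are orientable. Thus $s=0$ imposes no condition. Let $M(g,n,s)$ be the largest value of $\sum|X_i|$ over these families.

Natanzon [11] proved that
$$M(g,n,n)\le 2g-2-(n-9)2^{n-3}\le 2g+30. \tag{1}$$
The same bound holds for $M(g,n,0)$ if $n=3,4$ [10, 5] or $5\le n\le 8$ [8]. For $n\ge9$, Gromadzki [6] obtained
$$M(g,n,0)\le 2g-2-(n-9)2^{r-3},\qquad r=1+\lceil\log_2 n\rceil. \tag{2}$$
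Each of these bounds is attained in certain special genera, and the corresponding automorphism groups are described in [9]. Even genera, where $n\le4$, were treated in [7]. For the possible values of $n$ see [1, 2, 3].

In this paper we find $M(g,n,s)$ for all $g$, $n$ and $s$. Put
$$\rho=\rho(n,s)=\begin{cases}s+1+\lceil\log_2(n-s)\rceil,& s<n,\\ n,& s=n,\end{cases}\qquad\qquad N_r=4+\frac{g-1}{2^{r-3}} .$$
Then $3\le\rho\le n$. Call an integer $r$ *admissible* if $\rho\le r\le n$ and $N_r$ is an integer with $N_r\ge n$. Put $\delta_r=1$ if $N_r$ is even and $N_r\ge 2n-2$, and $\delta_r=0$ otherwise.

**Main Theorem.** *A family of type $(g,n,s)$ exists if and only if $\rho$ is admissible. In that case*
$$M(g,n,s)=2g-2+\max_{r\ \mathrm{admissible}}\,2^{r-3}(8-n+\delta_r).$$
*The maximum is reached at $r=\rho$ if $n\ge9$, and at the largest admissible $r$ if $n\le7$.*

For orientable curves this says that the first bound in (1) is attained exactly when $g-1=2^{n-2}m$ for an integer $m\ge n-3$. In every other genus in which such a family exists,
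$$M(g,n,n)=2g-2-(n-8)2^{n-3}.$$
The bound (2) is sharpened in the same way, and the intermediate values of $s$ give exact bounds lying between (1) and (2). We also find, in each genus, the largest total number of ovals of all real forms of a complex curve (Corollary 3.2). In particular, $2g+30$ occurs if and only if $g\equiv1\pmod{32}$ and $g\ge129$.

In §1 we pass to a 2-group and obtain the restrictions on the genus. This combines the Sylow subgroup method of [2] with the Coxeter group structure of [4, 11]. In §2 we count ovals along the boundary of the quotient surface. The method is Gromadzki's [5, 6], and we add estimates of the loss caused by non-commutativity and by corners that are not right angles. In §3 we prove the upper bound and construct extremal families from right-angled polygons, as is done in [12, 11, 6]. Earlier bounds for the total number of ovals are used only for $n\le6$, and are stated in Lemma 3.1.

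## 1. Real forms and 2-groups

Let $P$ be a compact Riemann surface of genus $g>1$, and let $A$ be the finite group of its holomorphic and antiholomorphic automorphisms. A *reflection* is an antiholomorphic involution $\tau$ with fixed points. Its fixed set, the *mirror*, consists of $|\tau|$ ovals. Mirrors of different reflections meet in finitely many points.

A family of type $(g,n,s)$ corresponds to reflections $\tau_1,\dots,\tau_n$ of some $P$ that are pairwise non-conjugate under holomorphic automorphisms. They are then non-conjugate in $A$, because $w$ and $w\tau_i$ conjugate $\tau_i$ to the same element. By Sylow's theorem we may replace them by conjugates so that
$$G=\langle\tau_1,\dots,\tau_n\rangle$$
is a 2-group. We assume this from now on. The stabilizer in $G$ of a point is either a cyclic group of rotations or a dihedral group generated by reflections (possibly of order 2).

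**Lemma 1.1.** *Let $K\subset G$ be a subgroup containing $t\ge1$ pairwise non-conjugate reflections, and let $C\subset K$ be a cyclic group of holomorphic automorphisms. Then $|K|\ge2t$ and $[K:C]\ge t$.*

*Proof:* Exactly half of the elements of $K$ are antiholomorphic. This gives the first inequality, and shows that these elements fill $[K:C]/2$ cosets of $C$.

Suppose that such a coset contains an involution $c$. Its involutions are the elements $yc$, where $y$ belongs to the cyclic group $Y=\{y\in C\mid cyc=y^{-1}\}$. Conjugation by $y_1\in Y$ sends $yc$ to $y_1^2yc$. Hence the coset meets at most $[Y:Y^2]\le2$ conjugacy classes of involutions. $\square$

**Lemma 1.2.** *We have $|G|\ge2^\rho$, and $[G:D]\ge2^{\rho-2}$ for the stabilizer $D$ of any point of $P$.*

*Proof:* The function $\rho(n,s)$ is non-decreasing in $s$. So we may suppose that $\tau_1,\dots,\tau_s$ are orientable and the other $t=n-s$ reflections $\tau_i$ are not.

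Let $W$ be the normal subgroup generated by all orientable reflections of $G$. Their mirrors cut $P$ into *chambers*. We use the following facts ([4]; [11], Lemma 1.1 and Theorem 1.1). The group $W$ permutes the chambers simply transitively. The reflections in the walls of one chamber are Coxeter generators of $W$. Every orientable reflection in $W$ is conjugate in $W$ to one of these generators.

Since $W$ is a 2-group, the product of two different generators has even order. Let $b_1,\dots,b_s$ be a basis of $\mathbb Z_2^s$. Send a generator to $b_i$ if it is conjugate in $G$ to $\tau_i$ with $i\le s$, and to $0$ otherwise. This defines an epimorphism $\chi:W\to\mathbb Z_2^s$ that is constant on each $G$-class of orientable reflections. In particular $|W|\ge2^s$.

Let $K\subset G$ be the stabilizer of a chamber, so that $|G|=|W|\,|K|$. A non-orientable reflection fixes an interior point of some chamber, and hence is conjugate to an element of $K$. By Lemma 1.1, and since $|K|$ is a power of 2, we get $|K|\ge2^{\rho-s}$. This is also true for $t=0$. Thus $|G|\ge2^\rho$.

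Now let $D$ be the stabilizer of a point. If the point is interior to a chamber, we may assume that $D\subset K$. Lemma 1.1, applied to the rotation subgroup of $D$, gives $[K:D]\ge t/2$. Hence $[K:D]\ge2^{\rho-s-2}$, again also for $t=0$, and so $[G:D]\ge2^{\rho-2}$.

Otherwise $D$ contains an orientable reflection. Its conjugates in $D$ generate a subgroup $D_0\subset W$ with $[D:D_0]\le2$ and $|\chi(D_0)|\le2$. Therefore $|W|\ge2^{s-1}|D_0|\ge2^{s-2}|D|$, and $[G:D]\ge2^{s-2}|K|\ge2^{\rho-2}$. $\square$

The quotient $O=P/G$ is a compact surface whose boundary is the image of the mirrors. Let it have $k$ boundary contours and Euler characteristic $2-k-\eta$, where $\eta\ge0$. A point whose stabilizer is a rotation group of order $p\ge2$ gives a *cone point of order* $p$. A point whose stabilizer is dihedral of order $2q\ge4$ gives a *corner of order* $q$. The Riemann–Hurwitz formula reads
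$$\frac{2g-2}{|G|}=\eta+k-2+\sum_{\text{cone points}}\Big(1-\frac1p\Big)+\frac12\sum_{\text{corners}}\Big(1-\frac1q\Big). \tag{3}$$
We call $O$ a *polygon* if it is a disc without cone points. A polygon is *right-angled* if all its corners have order 2.

The corners cut $\partial O$ into *sides*. A side is either a *segment* or a *circle*, that is, a contour without corners. The reflections fixing the points over the interior of a side form one conjugacy class of $G$, the *label* of the side. At least $n$ different labels occur.

**Theorem 1.1.** *The number $\rho$ is admissible. Moreover $8(g-1)\ge(n-4)|G|$, with equality only if $O$ is a right-angled $n$-gon. If $D$ is a point stabilizer of the largest order, then $[G:D]$ divides $2g-2$.*

*Proof:* Let $\partial O$ consist of $k_0$ circles and $k_1$ contours with corners. There are at least $n-k_0$ corners, so (3) gives
$$\frac{2g-2}{|G|}\ge k_1+\frac34k_0-2+\frac n4 .$$
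Either $k_1\ge1$ or $k_0\ge n\ge3$. Hence the right side is at least $(n-4)/4$. Equality throughout requires $k_1=1$, $k_0=\eta=0$, no cone points, and exactly $n$ corners, all of order 2.

All the numbers $p$ and $2q$ are powers of 2, so they divide $|D|$. Multiplying (3) by $|D|$, we see that $(2g-2)/[G:D]$ is an integer. Lemma 1.2 now shows that $2^{\rho-3}$ divides $g-1$, and that $g-1\ge(n-4)2^{\rho-3}$ (for $n=3$ this inequality is trivial). $\square$

## 2. Ovals and the boundary of the quotient

Consider a segment $e$ with ends of orders $q,q'$. Lift it to an arc in the mirror of a reflection $c$. The stabilizers of the two ends of the arc contain half-turns $z,z'$. Let $o(e)$ be the order of $zz'$, and let $h(e)$ be the number of conjugates of $c$ in $G$. These numbers do not depend on the lift. Put
$$d(e)=4-\frac2q-\frac2{q'}-\frac2{h(e)o(e)} .$$
For a boundary contour $B$ put $\kappa(B)=4$ if $B$ is a circle, and $\kappa(B)=8+\sum_{e\subset B}d(e)$ otherwise. Finally, let
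$$E=\sum_{i=1}^n|\tau_i|-(2g-2),\qquad \Theta=\frac{8E}{|G|}.$$

The next lemma is a geometric form of Gromadzki's counting formula [5].

**Lemma 2.1.** *We have*
$$\Theta\le16-8\eta-\sum_{\text{cone points}}\Big(8-\frac8p\Big)-\sum_B\kappa(B). \tag{4}$$
*Equality holds if there are no circles and every label is the class of some $\tau_i$.*

*Proof:* Suppose that an oval of $c$ passes through a point lying over a corner. The half-turn about this point commutes with $c$ and exchanges the two adjacent arcs of the oval. So the whole oval lies over a single segment $e$.

In the hyperbolic metric the arcs of this oval have equal length. Their number is even, because the second fixed point of $z$ on the oval also lies over a corner. The element $zz'$ shifts the oval by two arcs, and a holomorphic automorphism fixing an oval pointwise is trivial. Hence the oval consists of $2o(e)$ arcs.

There are $|G|/2$ arcs over $e$, shared equally among $h(e)$ reflections. So $c$ has exactly $|G|/(4h(e)o(e))$ ovals over $e$. Over a circle there are at most $|G|/2$ ovals. Since the $\tau_i$ are non-conjugate,
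$$\frac8{|G|}\sum|\tau_i|\le4k_0+\sum_e\frac2{h(e)o(e)},$$
where $k_0$ is the number of circles. Equality holds in the stated case. Subtract 8 times (3), and divide the term of each corner equally between its two segments. This gives (4). $\square$

Call a segment *turning* if its two neighbours have different labels. For a contour $B$, let $u_B$ be the number of its turning segments and $n_B$ the number of its different labels. Call $B$ *alternating* if it has an even number of segments and these can be numbered consecutively so that all odd segments have the same label. The even segments are then not turning.

**Lemma 2.2.** *For a contour $B$ with corners, $u_B\ge n_B-2$. If $n_B\ge3$, then $u_B\ge n_B-1$ when $B$ is alternating, and $u_B\ge n_B$ when it is not.*

*Proof:* Go round $B$ in steps of two segments. This gives one cyclic sequence of labels if the number of segments is odd, and two if it is even. The number $u_B$ is the total number of changes of label in these sequences. A cyclic sequence with $a\ge2$ different labels has at least $a$ changes. If $n_B\ge3$, at most one of the sequences is constant, and this happens only when $B$ is alternating. $\square$

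Put $x(e)=d(e)-1$ if $e$ is turning, and $x(e)=d(e)$ otherwise. For a contour with corners we then have
$$\kappa(B)=8+u_B+\sum_{e\subset B}x(e). \tag{5}$$
Call $e$ *central* if $h(e)=1$.

**Lemma 2.3.** *1) For every segment, $x(e)\ge0$.*

*2) If $e$ is not central, then $x(e)\ge\frac12$. If in addition $e$ is not turning, then $x(e)\ge1$.*

*3) Let $e$ have an end of order $q\ge4$, and let $e_1$ be its neighbour at the other end. Then*
$$d(e)\ge3-\frac6q,\qquad d(e)+x(e_1)\ge3-\frac4q .$$

*Proof:* If $q=q'=2$, the labels of the neighbours of $e$ are the classes of $zc$ and $z'c$. So a turning segment with $q=q'=2$ has $o(e)\ge2$.

A central segment has $q=q'=2$ and $d(e)=2-2/o(e)$. Hence $x(e)\ge0$. A non-central segment has $d(e)\ge1$. If it is turning, then $\max(q,q')\ge4$ or $o(e)\ge2$, and in both cases $d(e)\ge\frac32$. This proves 1) and 2).

In 3), the reflection $c$ has $q/2$ conjugates in the dihedral stabilizer of order $2q$, and $zc$ is one of them. So $h(e)\ge q/2$, which gives the first inequality. If $o(e)\ge2$, then already $d(e)\ge3-4/q$. If $q'\ge4$, the first inequality improves by $\frac12\ge2/q$. In the remaining case $z'=z$ and $q'=2$. Then the label of $e_1$ is the class of $zc$. Thus $e_1$ is not central, and $x(e_1)\ge\frac12\ge2/q$. $\square$

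**Theorem 2.1.** *Let $n\ge4$.*

*1) If $O$ has a cone point of order $p$, then $\Theta\le1-n+8/p$.*

*2) If $O$ is not a polygon or $G$ is not commutative, then $\Theta\le7-n$.*

*3) If $O$ has a corner of order $q\ge4$, then $\Theta\le4-n+8/q$.*

*Proof:* A circle has $\kappa(B)=3+n_B$. By (5) and Lemmas 2.2 and 2.3, a contour with corners has $\kappa(B)\ge6+n_B$, and $\kappa(B)\ge7+n_B$ if $n_B\ge3$. Also $\sum n_B\ge n$, and if all contours are circles then $\sum\kappa(B)\ge4n$. Therefore
$$\sum\kappa(B)\ge7+n\quad\text{if } k=1,\qquad\qquad\sum\kappa(B)\ge9+n\quad\text{if } k\ge2.$$
Together with (4), this proves 1). It also proves 2) when $O$ is not a polygon.

Let $O$ be a polygon with boundary $B$, and let $G$ be non-commutative. Two of the $\tau_i$ do not commute, so at least two labels are non-central. By (4) and (5), it suffices to show that $u_B+\sum x(e)\ge n+1$. If $B$ is not alternating, then $u_B\ge n$ and $\sum x(e)\ge1$.

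If $B$ is alternating, then $u_B\ge n-1$, and we need $\sum x(e)\ge2$. When the odd segments are central, two even segments are non-central, and each has $x(e)\ge1$. Otherwise the odd segments, of which there are at least three, have $x(e)\ge\frac12$, and some even segment has $x(e)\ge1$. This proves 2).

For 3), let $e,e'$ be the segments at the given corner, and let $B$ be their contour. Suppose first that $k=1$. Then $B$ has at least four segments, so $e$, $e'$ and their other neighbours $e_1,e_1'$ are distinct. By Lemma 2.3,
$$x(e)+x(e_1)+x(e')+x(e_1')\ge4-\frac8q .$$
If $B$ is alternating, one of $e,e'$ is not turning, and this estimate improves by 1. In both cases Lemma 2.2 gives $\kappa(B)\ge12+n-8/q$.

Now suppose that $k\ge2$. If $e\ne e'$, then
$$\kappa(B)\ge8+(n_B-2)+2\Big(2-\frac6q\Big)\ge9+n_B-\frac8q .$$
If $e=e'$, then $n_B=1$ and $\kappa(B)\ge11-6/q$, so the same final estimate holds. Every other contour $B'$ has $\kappa(B')\ge3+n_{B'}$. Thus the sum of $\kappa$ over all contours is again at least $12+n-8/q$, and 3) follows from (4). $\square$

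## 3. The maximal number of ovals

We need the following known results.

**Lemma 3.1.** *Let $\tau_1,\dots,\tau_n$ be pairwise non-conjugate reflections, orientable or not, of a compact Riemann surface of genus $g>1$.*

*1) If $3\le n\le6$, then $\sum|\tau_i|\le2g-2+2^{n-3}(9-n)$* ([10, 5] for $n=3,4$; [8] for $n=5,6$).

*2) If $n=3$ and $g$ is even, then $\sum|\tau_i|\le2g+3$* [7].

For admissible $r$ put $F_r=2^{r-3}(8-n+\delta_r)$, and let $F$ be the largest of these numbers.

**Theorem 3.1.** *Every family of type $(g,n,s)$ satisfies $E\le F$. If $n\ge7$ and $E=F$, then $G$ is commutative and $O$ is a right-angled polygon.*

*Proof:* For $n=3$ the only admissible number is 3, and $\delta_3=1$ exactly when $g$ is odd. The statement is then Lemma 3.1. From now on let $n\ge4$.

Suppose that $G$ is commutative and $O$ is a polygon. Then $G\cong\mathbb Z_2^r$ with $r\le n$, and $r\ge\rho$ by Lemma 1.2. All corners have order 2, and by (3) there are $N_r$ of them. Hence $r$ is admissible. By (4) and (5), $E\le2^{r-3}(8-u_B)$, where $B=\partial O$. If $B$ is not alternating, then $u_B\ge n$. If it is alternating, then $u_B\ge n-1$. In this case the $N_r/2$ even segments carry at least $n-1$ labels, so $\delta_r=1$. In both cases $E\le F_r$.

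In all other cases Theorem 2.1 gives
$$E\le(7-n)\,|G|/8. \tag{6}$$
For $n\ge7$, Lemma 1.2 yields $E\le2^{\rho-3}(7-n)<F_\rho$. Since $\rho$ is admissible, this proves both statements for $n\ge7$.

It remains to consider $4\le n\le6$ under condition (6). Let $R$ be the largest admissible number. We show that $E\le F_R$. If $|G|\le2^R$, this follows from (6). So let $|G|\ge2^{R+1}$. Theorem 1.1 then gives $N_{R+1}\ge n$.

*Case 1: $N_R$ is odd.* The largest power of 2 dividing $2g-2$ is $2^{R-2}$. By Theorem 1.1 some point stabilizer $D$ has $[G:D]\le2^{R-2}$, and so $|D|\ge8$. If $D$ is a rotation group, Theorem 2.1 gives $\Theta\le2-n<0$, and we are done. Otherwise $O$ has a corner of order $q\ge4$ with $|G|\le2^{R-1}q$. By Theorem 2.1, either $E\le0$ or
$$E\le2^{R-4}\big((4-n)q+8\big)\le2^{R-3}(12-2n)\le2^{R-3}(8-n)=F_R .$$

*Case 2: $N_R$ is even.* Now $N_{R+1}=2+N_R/2$ is an integer not less than $n$. By the choice of $R$ we must have $R=n$. If $\delta_n=1$, Lemma 3.1 gives $E\le F_n$.

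If $\delta_n=0$, then $N_n\le2n-4$, and hence $N_{n+1}=n$. Since $g>1$, this excludes $n=4$. By Theorem 1.1, $|G|=2^{n+1}$ and $O$ is a right-angled $n$-gon. For $n=6$, inequality (6) gives $E\le16=F_6$.

For $n=5$, lift the pentagon $O$ to $P$. The reflections $c_1,\dots,c_5$ in its consecutive sides $e_1,\dots,e_5$ generate $G$. The five labels are different, so every side is turning and has $d(e_i)\ge1$. As $|G|=64$, two of the $c_i$ do not commute. They are not adjacent, so we may take them to be $c_1$ and $c_3$. Then $d(e_1),d(e_3)\ge\frac32$ by Lemma 2.3. The number $o(e_2)$ is the order of $c_1c_3$, which is at least 4, so $d(e_2)\ge\frac32$ as well. By (4), $\Theta\le8-\frac{13}2$. Thus $E\le12=F_5$. $\square$

We turn to the construction. A place in a cyclic word is called *turning* if the letters in its two neighbouring places differ.

**Lemma 3.2.** *Let $N\ge n\ge3$. Put $\delta=1$ if $N$ is even and $N\ge2n-2$, and $\delta=0$ otherwise. There is a cyclic word of length $N$ in the letters $1,\dots,n$ that uses every letter, has no two equal adjacent letters, and has exactly $n-\delta$ turning places.*

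*Proof:* To *fill* a cyclic sequence of places with given letters will mean to divide it into non-empty consecutive blocks, one for each letter.

If $\delta=1$, put the letter 1 in all odd places and fill the even places with $2,\dots,n$.

If $N$ is even and $\delta=0$, then $n\le N\le2n-4$, so $n\ge4$. Fill the odd places with $\lceil n/2\rceil$ of the letters, and the even places with the other $\lfloor n/2\rfloor\ge2$.

If $N$ is odd, list the places as $2,4,\dots,2N$ modulo $N$. Fill this sequence with the $n$ letters, using blocks of length at most $(N-1)/2$. This is possible because $n\le N\le n(N-1)/2$. Places adjacent in the word are at cyclic distance $(N-1)/2$ in the list, so they lie in different blocks.

In each case the turning places correspond to the boundaries between different blocks, and there are $n-\delta$ of these. $\square$

**Theorem 3.2.** *For every admissible $r$ there is a family of type $(g,n,s)$ with $G\cong\mathbb Z_2^r$ and $E=F_r$.*

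*Proof:* Let $v_1,\dots,v_r$ be a basis of $\mathbb Z_2^r$. Call a vector *odd* if it is the sum of an odd number of basis vectors. If $r<n$, then $s<n$, and the span of $v_{s+1},\dots,v_r$ contains $2^{r-s-1}\ge n-s$ odd vectors. In that case choose $v_{r+1},\dots,v_n$ among them so that $v_1,\dots,v_n$ are distinct.

Put $N=N_r$, and note that $N\ge5$. Right-angled hyperbolic $N$-gons with numbered sides form a connected real-analytic manifold, on which the side lengths are analytic functions. Any one side can be shrunk to an ideal vertex while the other lengths stay bounded away from 0. So no ratio of two side lengths is constant, and we can choose an $N$-gon whose sides are pairwise incommensurable.

Write the word of Lemma 3.2 on the sides of this polygon. Let $\Gamma$ be the group generated by the reflections in the sides. Define an epimorphism $\psi:\Gamma\to\mathbb Z_2^r$ by sending the reflection in a side with letter $i$ to $v_i$. Its kernel preserves orientation, because all the $v_i$ are odd. It acts freely on the hyperbolic plane, because adjacent letters differ. The quotient by the kernel is therefore a compact Riemann surface $P$, on which $G=\mathbb Z_2^r$ acts with the polygon as quotient. By (3) its genus is $1+2^{r-3}(N-4)=g$. Let $\tau_i$ be the reflection of $P$ given by $v_i$.

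By the proof of Lemma 2.1, each oval of $\tau_i$ is two or four times as long as some side with letter $i$. Automorphisms of $P$ are isometries. So, as in [11], incommensurability shows that the $\tau_i$ are pairwise non-conjugate in $A$.

The surface $P$ is tiled by copies of the polygon indexed by $\mathbb Z_2^r$. For $i\le s$, the $i$-th coordinate of the index changes exactly when we cross the mirror of $\tau_i$. Hence this mirror disconnects $P$, and $\tau_i$ is orientable.

Finally, $d(e)=1$ for a turning side and $d(e)=0$ for any other side. The equality case of Lemma 2.1 gives $E=2^{r-3}(8-n+\delta_r)$. $\square$

**Corollary 3.1** (Main Theorem). *A family of type $(g,n,s)$ exists if and only if $\rho$ is admissible, and then $M(g,n,s)=2g-2+F$. We have $F=F_\rho$ for $n\ge9$, and $F=F_R$ for $n\le7$, where $R$ is the largest admissible number.*

*Proof:* The first statement follows from Theorems 1.1, 3.1 and 3.2. Since $N_r=2N_{r+1}-4$, the admissible numbers are all the integers from $\rho$ to $R$, and $\delta_{r+1}\le\delta_r$ for $\rho\le r<R$. For $n\ge9$ we get $F_{r+1}\le2F_r\le F_r$. For $n\le7$ we get $F_{r+1}\ge2^{r-2}(8-n)\ge2^{r-3}(9-n)\ge F_r$. $\square$

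**Remark.** Theorem 3.2 of the arXiv version of [11] asserts that the first bound in (1) is attained for all $g=2^{n-3}(n+2m-4)+1$ with $m\ge0$ and $n+2m>4$. By Corollary 3.1 this is so only when $n$ is even and $2m\ge n-2$. For $m\ge1$, the last side of the polygon used there is turning, so it gives $2^{n-3}$ ovals rather than $2^{n-2}$. The inequality (1) and its exactness for infinitely many $g$ remain true.

**Corollary 3.2.** *The largest total number of ovals of pairwise non-isomorphic real forms of a complex curve of genus $g>1$ is given by the first applicable line of the table. It is attained by $n$ orientable forms, with $n$ as shown.*

| Condition on $g$ | Maximum | $n$ |
|---|---|---|
| $g\equiv1 \pmod{32}$, $g\ge129$ | $2g+30$ | 7 |
| $g\equiv1 \pmod{16}$, $g\ge49$ | $2g+22$ | 6 |
| $g\equiv1 \pmod 8$, $g\ge17$ | $2g+14$ | 5 |
| $g\equiv1 \pmod 4$ | $2g+10$ | 5 |
| $g$ odd | $2g+6$ | 4 |
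| $g$ even (cf. [7]) | $2g+3$ | 3 |

*Proof:* Theorem 3.2 with $r=s=n$ realizes each line. Forms without real points contribute nothing, and one or two forms have at most $2g+2$ ovals. So it remains to maximize $F_r$ over $n\ge r\ge3$, with $s=0$.

If $g$ is even, then $r=3$ and $\delta_3=0$, so $F_r\le5$. If $g\equiv3\pmod4$, then $r\le4$ and $\delta_4=0$, so $F_r\le8$. In general the only values of $F_r$ above 12 are 16, 24 and 32:

- The value 32 arises from $(n,r,\delta_r)=(7,7,1)$ or $(8,8,1)$. Each implies the condition of the first line.
- The value 24 arises only from $(6,6,1)$, which is the condition of the second line.
- The value 16 arises from $(5,5,1)$, $(6,6,0)$, $(7,6,1)$, $(7,7,0)$ or $(8,7,1)$. Each implies the condition of the third line. $\square$
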